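\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A fake cusp and a fishtail from a slice knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Akbulut's theorem that the cusp and the fishtail have fake copies, the fake fishtail being the exterior of a disc in $S^2\times B^2$. The proof needs no handlebody of a knot surgery and no information about diffeomorphisms of the boundary.
\end{abstract}

\maketitle

The fishtail $F$ and the cusp $C$ are neighborhoods of the two simplest singular fibers of an elliptic surface. The cusp is the trace of $0$-surgery on the right-handed trefoil. The fishtail is given by a Whitehead link with one component $0$-framed and the other dotted. Thus $F$ is the \emph{exterior} (the complement of an open tubular neighborhood) of a disc $D_0\subset S^2\times B^2$ bounded by the dotted circle. We reprove the main theorem of \cite{A1}, where the first fake cusp is credited to joint work of Akbulut and Matveyev.

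\begin{thm}[Akbulut]\label{main}
There are compact smooth $4$-manifolds $F^*$ and $C^*$ with the following properties.
\begin{itemize}
\item[(a)] $F^*$ is homeomorphic to $F$, and $C^*$ is homeomorphic to $C$.
\item[(b)] $F^*$ is not diffeomorphic to $F$, and $C^*$ is not diffeomorphic to $C$.
\item[(c)] $F^*$ is the exterior of a smooth properly embedded disc in $S^2\times B^2$ whose boundary is the dotted circle $\partial D_0$.
\end{itemize}
\end{thm}

As in \cite{A1}, the fake copies come from Fintushel--Stern knot surgery. The argument there shows that one particular boundary diffeomorphism does not extend inward. It must then deal with all the other diffeomorphisms of $\partial C$ and $\partial F$, by a separate result for each. We avoid this step by running knot surgery backwards. A $4$-manifold that contains $S^1\times(\text{knot exterior})$ is already a knot surgery on some other manifold, and we do not need to know which one. With simply connected complement, this forces the Alexander polynomial to divide the Seiberg--Witten invariant, which for the K3 surface is $1$. This gives (b) for both manifolds at once. Unique factorization of Seiberg--Witten invariants was used earlier by Sunukjian \cite{S}, to compare knot surgeries on a fixed closed manifold.

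For (a) we take the knot to be slice, so that a concordance provides an $h$-cobordism. This device is borrowed from H.~J.~Kim's work on twist rim surgery \cite{K}. For (c) we use Akbulut's stabilization theorem \cite{A2,A3}, which he proved by handle calculus (see \cite{B} for a related cobordism argument). We prove it here by unknotting one arc in a $4$-manifold.

Apart from textbook facts about elliptic surfaces, we quote two results: the knot surgery formula and Freedman's $h$-cobordism theorem for the group $\Z$. Manifolds and embeddings are smooth, and corners are rounded without comment.

\section{Seiberg--Witten invariants}

Let $X$ be a closed, oriented, simply connected $4$-manifold with $b^+>1$. Its Seiberg--Witten invariant $SW_X$, defined up to sign, lies in the group ring $\Z[H_2(X)]$. This is a ring of Laurent polynomials, so it has unique factorization and its units are the monomials with coefficient $\pm1$. The K3 surface has $SW=1$ \cite[Lecture 2]{FS2}.

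For a knot $K\subset S^3$, let $E_K$ be its exterior and $\Delta_K$ its symmetrized Alexander polynomial. Put
\[ M_K=S^1\times E_K . \]
We identify every $\partial M_K$ with the same torus $T^3$, with coordinates $(z,u,v)\in (S^1)^3$. Here $z$ runs along the first factor, $u$ along the meridian of $K$, and $v$ along the longitude. For the unknot $U$ we have $M_U=T^2\times B^2$, with $v\in\partial B^2$. If $T\subset X$ is a torus with neighborhood $T^2\times B^2$, then the \emph{knot surgery} $X_K$ is the result of replacing this copy of $M_U$ by $M_K$. There is a natural identification $H_2(X_K)=H_2(X)$.

\begin{thm}[Fintushel--Stern {\cite[Lecture 3]{FS2}}]\label{FS}
Let $X$ be as above, and let $T\subset X$ be a homologically essential torus of square zero with $\pi_1(X-T)=1$. Then $X_K$ is simply connected and
\[ SW_{X_K}=SW_X\cdot\Delta_K(t^2), \]
where $t\in\Z[H_2(X)]$ corresponds to $[T]$.
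\end{thm}

The original version \cite{FS1} also asks that $T$ lie in a cusp. We use the later version just stated, which does not.

\begin{lem}\label{div}
Let $X'$ be a closed, oriented, simply connected $4$-manifold with $b^+>1$. If $M_K$ embeds in $X'$ with simply connected complement, then $\Delta_K(t^2)$ divides $SW_{X'}$ for some nonzero class $t\in H_2(X')$. In particular, if $\Delta_K\ne1$, then $M_K$ has no such embedding in the K3 surface.
\end{lem}

\begin{proof}
Write $X'=Y\cup_{T^3}M_K$ and set $X=Y\cup_{T^3}M_U$, oriented as $X'$ is on $Y$. Let $T$ be the core torus of $M_U$. Then $X-T\simeq Y$ is simply connected, and hence so is $X$. The meridian of $T$ bounds in $Y$, so some closed surface meets $T$ once, and $[T]\neq0$. Both $M_K$ and $M_U$ have Euler characteristic and signature zero, so $b^+(X)=b^+(X')$. By construction $X'=X_K$, and Theorem~\ref{FS} gives the divisibility. If $\Delta_K\neq1$, then $\Delta_K(t^2)$ has more than one term, so it does not divide $1$.
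\end{proof}

\section{The manifolds $F_K$ and $C_K$}

Consider the disjoint circles
\[ \gamma=\{(z,z,-1): z\in S^1\},\qquad \delta=\{(1,u,1): u\in S^1\} \]
in $T^3=\partial M_K$. Each lies on a torus $v=\text{const}$, which defines its $0$-framing. Let $h_\gamma$ and $h_\delta$ be $2$-handles attached along $\gamma$ and $\delta$ with framing $-1$. Let $h_0$ be a $2$-handle attached along $\delta$ with framing $0$. Define
\[ F_K=M_K\cup h_\gamma,\qquad C_K=F_K\cup h_\delta,\qquad V_K=F_K\cup h_0 . \]
In each of the three families the boundary does not depend on $K$, so it makes sense to ask that a map be the identity on the boundary.

For $K=U$, a linear change of coordinates makes $\gamma$ and $\delta$ the two circle factors of $T^2$. We then have the usual descriptions of the fishtail and the cusp by vanishing cycles \cite[\S8.2]{GS}:
\[ F_U=F,\qquad C_U=C . \]
In the Whitehead link picture of $F$, the circle $\delta$ is a meridian of the dotted circle, with its usual $0$-framing. So $h_0$ fills the removed disc back in. That is, $V_U=S^2\times B^2$, and the cocore of $h_0$ is $D_0$.

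\begin{lem}\label{disc}
For every knot $K$ there is a diffeomorphism $V_K\to V_U$ that is the identity on the boundary.
\end{lem}

\begin{proof}
It is enough to find such a diffeomorphism $M_K\cup h_0\to M_U\cup h_0$, since it will extend over $h_\gamma$.

Let $I=[-1,1]$ and $I'=[-\frac12,\frac12]$. Present $E_K$ as the exterior of a knotted arc in $B^3$, with $0$-framed tubular neighborhood $e_K:I\times B^2\to B^3$. Tie the knot inside a smaller concentric ball $B'$, so that $e_K^{-1}(B')=I'\times B^2$ and $e_K=e_U$ outside $I'\times B^2$. We may take the meridian $v=1$ to be $e_K(0\times\partial B^2)$. Then $M_K$ is obtained from $S^1\times B^3$ by removing the tube $S^1\times e_K(I\times B^2)$.

Let $J\subset S^1$ be a short arc around $-1$. The piece $\overline{S^1-J}\times e_K(I'\times B^2)$ of the tube is a $2$-handle attached to $M_K$ along $\delta$ with framing $0$. So we attach $h_0$ by putting this piece back. The part of the tube that is still missing consists of a set outside $S^1\times B'$, which does not depend on $K$, together with
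\[ N_K=J\times e_K(I'\times B^2)\subset S^1\times B' . \]
This $N_K$ is a tubular neighborhood, with fiber $J\times B^2$, of the arc $\{-1\}\times e_K(I'\times 0)$.

The arc can be unknotted in $B'$ by crossing changes. In $S^1\times B'$ each crossing change is an isotopy: push one strand slightly in the $S^1$ direction. Each one changes the framing by two full twists, which is trivial in $\pi_1SO(3)=\Z/2$. Hence the framed arcs for $K$ and $U$ are isotopic relative to their ends. By isotopy extension and uniqueness of tubular neighborhoods, there is a diffeomorphism of $S^1\times B'$, fixed near the boundary, that carries $N_K$ to $N_U$ and respects their parametrizations. Extend it by the identity to $S^1\times B^3$, and restrict to $M_K\cup h_0$.
\end{proof}

\section{Proof of the theorem}

Let $K$ be a slice knot with $\Delta_K\neq1$. For example, take the square knot, with $\Delta_K(t)=(t-1+t^{-1})^2$. Put $F^*=F_K$ and $C^*=C_K$.

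\medskip
\noindent\emph{Proof of} (a). We use the following theorem of Freedman \cite[Theorem 7.1A]{FQ}, which applies because $\Z$ is a good group with trivial Whitehead group. \emph{If a compact $5$-dimensional $h$-cobordism has fundamental group $\Z$ and is a product over the boundary, then this product structure extends to a topological product structure on the whole cobordism.}

Let $E\subset S^3\times[0,1]$ be the exterior of a concordance from $K$ to $U$. By Alexander duality, each of $E$, $E_K$, $E_U$ is a homology circle whose first homology is generated by the meridian $\mu$. Thus
\[ H_*(E,E_K)=H_*(E,E_U)=0, \]
and the side $T^2\times[0,1]$ of $E$ matches the meridians and the longitudes at its two ends. Each of the three fundamental groups is normally generated by $\mu$, because filling in the removed tube gives a simply connected space. Define
\[ W=(S^1\times E)\cup(h_\gamma\times[0,1]). \]
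This is a cobordism from $F_K$ to $F$, and it is a product over the boundary.

Let $s$ be the class of the $S^1$ factor. The group $\pi_1W$ is the quotient of $\langle s\rangle\times\pi_1E$ by the relation $s\mu=1$. In it $\mu=s^{-1}$ is central, so all conjugates of $\mu$ are equal and the group is generated by $s$. It is infinite cyclic, since $s\mapsto1$, $\mu\mapsto-1$ defines a homomorphism to $\Z$. The same computation applies to $F_K$ and $F$, so both inclusions are isomorphisms on $\pi_1$.

In the universal cover $\widetilde W$, each circle $S^1\times\{x\}$ is covered by a single line. So the preimage of $S^1\times E$ is an $\R$-bundle over $E$, and it meets $\widetilde F_K$ in the restriction of this bundle to $E_K$. The lifts of $h_\gamma\times[0,1]$ are products and contribute nothing to relative homology. Therefore
\[ H_*(\widetilde W,\widetilde F_K)\cong H_*(E,E_K)=0, \]
and likewise at the other end. By Whitehead's theorem $W$ is an $h$-cobordism. Freedman's theorem now gives a homeomorphism $F_K\to F$ that is the identity on the boundary. It extends over $h_\delta$ to a homeomorphism $C_K\to C$.

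\medskip
\noindent\emph{Proof of} (b). Let $G$ stand for $F$ or $C$. The K3 surface has an elliptic Lefschetz fibration whose $24$ vanishing cycles alternate between the two circle factors of $T^2$ \cite[\S8.2]{GS}. The preimage of a disc containing the first critical value is $F$, and the preimage of a disc containing the first two is $C$. So $\mathrm{K3}=G\cup Z$, where $Z$ is $T^2\times B^2$ with $2$-handles attached along the remaining vanishing cycles. These include both circle factors, so $\pi_1Z=1$.

Suppose $G_K$ were diffeomorphic to $G$, with either orientation. Then $\mathrm{K3}=G_K\cup Z$ for some gluing map. Push $M_K$ into the interior of $G_K$. Its complement in K3 is obtained from $Z$ by attaching the one or two $2$-handles of $G_K$ upside down, so it is simply connected. This contradicts Lemma~\ref{div}.

\medskip
\noindent\emph{Proof of} (c). By definition $F_K$ is the exterior of the cocore of $h_0$ in $V_K$. Lemma~\ref{disc} identifies $V_K$ with $V_U=S^2\times B^2$, and takes the boundary of this cocore to $\partial D_0$. \qed

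\section{Exotic knottings of the disc}

The same argument gives an infinite family of fake copies (for the fishtail, compare \cite{A3}). Let $K_n$ be the connected sum of $n$ square knots, with $K_0=U$. Let $D_n\subset S^2\times B^2$ be the disc with exterior $F_{K_n}$ constructed above.

\begin{thm}
The manifolds $F_{K_n}$, $n\geq0$, are pairwise homeomorphic and pairwise non-diffeomorphic, and so are the manifolds $C_{K_n}$. Any two of the discs $D_n$ are related by a homeomorphism of $S^2\times B^2$ fixing the boundary, but no two are related by a diffeomorphism.
\end{thm}

\begin{proof}
The homeomorphisms come from the proof of (a). For the discs, extend them by the identity over $h_0$.

Suppose $G_{K_n}$ is diffeomorphic to $G_{K_m}$ with $n>m$. The manifold $X'=G_{K_m}\cup Z$ is a knot surgery on a fiber of K3, so Theorem~\ref{FS} gives $SW_{X'}=(t^2-1+t^{-2})^{2m}$, where $t$ is the fiber class. This class is primitive and $t^4-t^2+1$ is irreducible, so $SW_{X'}$ has exactly $2m$ irreducible factors. As in the proof of (b), $M_{K_n}$ embeds in $X'$ with simply connected complement. By Lemma~\ref{div}, $SW_{X'}$ is then divisible by a product of $2n$ non-units, which is impossible. Finally, a diffeomorphism relating two of the discs would give a diffeomorphism of their exteriors.
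\end{proof}

\end{document}
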